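\documentclass[a4paper,11pt]{amsart}
\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\B}{\bar{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cltf}{\mathscr{C}_\infty}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\dv}{div}

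\title[Strong approximation on percolation via the corrector]{A short proof of the strong approximation for random walks on the infinite percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu, Su and Xu coupled the random walk on the supercritical percolation cluster of $\Zd$ ($d\ge2$) with its limit Brownian motion so that the two paths stay within mean distance $T^{\frac13+o(1)}$ up to time $T$. Their proof rests on the quantitative local CLT. We give a short martingale proof in which the only input from quantitative homogenization is Dario's bound on the corrector, one of the ingredients of that local CLT. The argument uses neither heat kernel estimates nor optimal transport, and it improves the rate to $T^{\frac14}(\log T)^C$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strong approximation}
A strong approximation realizes a random walk and a Brownian motion on one probability space so that their paths are uniformly close. For $n$ real i.i.d.\ steps with enough moments, Skorokhod embedding gives an error $n^{1/4}$ up to logarithms \cite{strassen}. Koml\'os, Major and Tusn\'ady \cite{KMT} reached $\log n$, and Zaitsev \cite{zaitsev} extended their theorem to $\R^d$. Skorokhod embedding also applies to real martingales, but it is a one-dimensional tool. For stationary martingale differences in $\R^d$, Cuny, Dedecker and Merlev\`ede \cite{CDM} obtained by other means rates down to $n^{1/3}$, up to logarithms.

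\subsection{Random walks on the infinite cluster}
Let $d\ge2$. Under $\P_\p$, each nearest-neighbor edge $\{x,z\}$ of $\Zd$ is independently open ($\omega_{xz}=1$) with probability $\p$, and closed ($\omega_{xz}=0$) otherwise. We take $\p$ above the critical value $\p_c(d)$, so that almost surely there is exactly one infinite open cluster $\cltf$. The \emph{variable-speed random walk} (VSRW) $(S_t)_{t\ge0}$ on $\cltf$ has generator
\[
\mathcal{L}u(x):=\sum_{z\sim x}\omega_{xz}\,(u(z)-u(x)).
\]
By the quenched invariance principle \cite{SS,BB,MP,ABDH}, there is a deterministic $\bar\sigma>0$ such that, for almost every $\omega$,
\begin{equation}\label{eq.QIP}
(\varepsilon S_{t/\varepsilon^2})_{t\ge0}\longrightarrow(\bar\sigma B_t)_{t\ge0}\qquad\text{in law as }\varepsilon\to0,
\end{equation}
where $B$ is a standard Brownian motion in $\R^d$. The usual proof, which goes back to \cite{KV,DFGW}, adds a \emph{corrector} $\chi$ to the walk so that $S_t+\chi(S_t)$ is a martingale. Biskup \cite[Section~4.4]{biskup} asked for a quantitative version of this approximation. Mourrat \cite{mourrat} and Andres and Neukamm \cite{AN} proved Berry--Esseen bounds for positive conductances by estimating the variance of the quadratic variation of the martingale.

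The first strong approximation on $\cltf$ is due to Gu, Su and Xu \cite{GSX}. They identify the quadratic variation as the obstacle to a martingale proof, and they take another route. They bound the Wasserstein distance between the marginals by the quantitative local CLT and the cluster density estimate of Dario and Gu \cite{DG}, together with the Carne--Varopoulos bound. They then glue optimal couplings, first on finite and then on infinite horizons, using the exit estimates of \cite{ABDH} and a hierarchy of minimal scales. The local CLT is the outcome of a long analysis. It combines Dario's corrector bound \cite{dario} with Barlow's Gaussian bounds \cite{barlow}, a large-scale regularity theory for caloric functions, flux estimates and an iterated two-scale expansion.

We show that the corrector bound and classical percolation estimates are enough.

\subsection{Main results}
We write $|\cdot|$ for the Euclidean norm.

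\begin{theorem}\label{thm.main}
Let $d\ge2$ and $\p\in(\p_c(d),1]$. There are constants $C,s\in(0,\infty)$ depending on $d,\p$, and functions $\X(y)\ge0$ of the configuration, $y\in\Zd$, satisfying
\begin{equation}\label{eq.tail}
\forall r>0,\qquad \P_\p(\X(y)\ge r)\le C\exp(-r^s/C),
\end{equation}
with the following property. For almost every $\omega$ and every $y\in\cltf$, there is a coupling $\P^\omega$ of the VSRW $(S_t)_{t\ge0}$ and a Brownian motion $(\B_t)_{t\ge0}$ of covariance $\bar\sigma^2\Id$, both started at $y$, such that
\begin{equation}\label{eq.main}
\forall T\ge3,\qquad \E^\omega\Big[\sup_{t\in[0,T]}|S_t-\B_t|\Big]\le\X(y)\,T^{\frac14}(\log T)^C.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{GSX}. Indeed, for $\delta>0$ let $\T_\delta(y):=\max\{3,\X(y)^{2/\delta}\}$. This scale has a stretched exponential tail by \eqref{eq.tail}, the coupling does not depend on $\delta$, and \eqref{eq.main} gives a constant $K(d,\p,\delta)$ such that
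\[
\forall T>\T_\delta(y),\qquad \E^\omega\Big[\sup_{t\in[0,T]}|S_t-\B_t|\Big]\le KT^{\frac14+\delta}\le KT^{\frac13+\delta}.
\]

Besides standard martingale theory, we quote three facts: the classical tail bounds of Lemma~\ref{lem.geometry}, the corrector bound of Lemma~\ref{lem.corrector}, and \eqref{eq.QIP}, which serves only to identify the constant $\bar\sigma$. The corrector bound is a substantial theorem and we do not reprove it. It is a statement about the growth of a harmonic function, and \cite{GSX} also relies on it through \cite{DG}. No result of \cite{GSX} or \cite{DG} is used.

\subsection{Ingredients of the proof}
Logarithmic factors are ignored in this outline. The martingale $M_t=S_t+\chi(S_t)$ stays within distance $1$ of the walk. Its bracket is $\int_0^t\Gamma(S_u)\,\d u$, where $\Gamma$ is the energy density of the harmonic function $x+\chi(x)$.

\textit{\textbf{Step~1: averages in space.}} Resampling the edges outside a cube changes the energy inside only by a boundary term. By independence, the average of $\Gamma$ over the cluster in a cube of side $r$ is then within $1/r$ of $\bar\sigma^2\Id$. The principle that an additive and almost local quantity concentrates is taken from Armstrong, Kuusi and Mourrat \cite{AKM}.

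\textit{\textbf{Step~2: averages in time.}} Telescoping these averages, as in the multiscale Poincar\'e inequality (see \cite{AKM}), writes $\Gamma-\bar\sigma^2\Id$ as the divergence of a bounded flow on $\cltf$ plus a small remainder. The time reversal argument of \cite{DFGW,LZ} then shows that the bracket is within $\sqrt t$ of $\bar\sigma^2t\,\Id$.

\textit{\textbf{Step~3: coupling.}} We embed $M$ in a continuous martingale, as Eldan, Mikulincer and Zhai \cite{EMZ} do for independent sums. A martingale increment becomes exactly Gaussian if one adds a Gaussian vector that supplies the missing covariance. Completing the bracket is a classical device; see for instance \cite{bolthausen}. Here we complete the first half of a time interval by a Gaussian vector built recursively from the second half. This approximates an increment of any length within distance $1$. General Wasserstein bounds in the multivariate martingale CLT, which we do not need, were recently proved in \cite{FKS,bonis}.

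Finally we glue blocks and interpolate by Brownian bridges, as in \cite{GSX}. Our block errors are martingale differences, so $n$ blocks cost $\sqrt n$ rather than $n$. The single grid $0,1,4,9,\dots$ then gives the rate $T^{1/4}$ for all $T$ at once.

All estimates are averaged over $\omega$, which makes the increments of the walk stationary. We condition on $\omega$ only at the end, so no minimal scale appears in the proof.

\subsection{Outlooks}
Lemma~\ref{lem.gauss} and \eqref{eq.chiS} below also bear on the questions about marginal distributions raised in \cite[Section~1.5]{GSX}. For $q\ge2$ and integers $n\ge3$, they show that the $q$-Wasserstein distance between the quenched law of $S_n$ and the law of $\B_n$ is at most $(q\log n)^C$, in $L^q$ with respect to the configuration. For the paths, we do not claim that the exponent $\frac14$ is optimal, and the method does not reach the KMT rate.

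\subsection{Organization of the paper}
Section~\ref{sec.pre} fixes the notation and states the quoted estimates. Section~\ref{sec.bracket} carries out Steps~1 and~2. Section~\ref{sec.coupling} carries out Step~3 and proves Theorem~\ref{thm.main}.

\section{Preliminaries}\label{sec.pre}

\subsection{General notations}
The constants $C,s\in(0,\infty)$ depend only on $d,\p$ and may change from line to line. For a matrix, $|\cdot|$ is the operator norm. The canonical basis is $e_1,\dots,e_d$. A function of $\omega$ and of lattice points or paths is \emph{stationary} if it is unchanged when $\omega$ and the other arguments are translated by the same vector.

Let $P_x^\omega$ be the law of the VSRW started at $x$, and let $\P_0:=\P_\p(\,\cdot\mid0\in\cltf)$. We denote by $\PP$ the joint law of $\omega\sim\P_0$ and $S\sim P_0^\omega$, and by $\EE$ its expectation. The number of jumps of $S$ in a time interval of length $t$ is dominated by a Poisson variable of mean $2dt$.

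\subsection{Moment bounds}
Fix $T\ge3$, and let $\|\cdot\|_q$ be the $L^q$ norm. For a random variable $X$ and a number $\lambda\ge0$, we write
\[
X\lesssim\lambda\qquad\text{if}\qquad\|X\|_q\le(q\log T)^C\lambda\quad\text{for all }q\ge2,
\]
where $C$ depends on $d,\p$ and on no other parameter. Constants and fixed powers of $\log T$ can thus be dropped from $\lambda$. Functions of $\omega$ alone are estimated under $\P_\p$. These estimates pass to $\PP$ because $\P_0\le C\,\P_\p$.

We use Burkholder's inequality \cite{burkholder}: a real martingale $X$ started at $0$, in discrete or continuous time, with quadratic variation $[X]$, satisfies
\begin{equation}\label{eq.burkholder}
\forall q\ge2,\qquad q^{-1}\big\|[X]_t^{1/2}\big\|_q\le\|X_t\|_q\le q\,\big\|[X]_t^{1/2}\big\|_q .
\end{equation}

\begin{lemma}\label{lem.rules}
Suppose that $X_i\lesssim\lambda_i$ for all $i$ in a countable set.
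\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\sum_iX_i\lesssim\sum_i\lambda_i$ and $X_1X_2\lesssim\lambda_1\lambda_2$.
\item If there are at most $T^C$ indices, then $\max_i|X_i|\lesssim\max_i\lambda_i$.
\item If $X_1,\dots,X_n$ are martingale differences, then $\sum_{i=1}^nX_i\lesssim\sqrt n\,\max_i\lambda_i$.
\item If $r\ge0$ and an event $E$ has probability at most $Ce^{-r/C}$, then $\mathbf{1}_E\lesssim(1+r)^{-d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the Minkowski and Cauchy--Schwarz inequalities, and (iii) from \eqref{eq.burkholder} applied to each coordinate. For (ii), take $q':=q\log T$ and use $\|\max_i|X_i|\|_{q}\le T^{C/q'}\max_i\|X_i\|_{q'}$. For (iv), use $e^{-r/(Cq)}\le C'q^{d+2}(1+r)^{-d-2}$.
\end{proof}

\subsection{Geometry of the clusters}
For $x\in\Zd$, let $x^*$ be the point of $\cltf$ closest to $x$ in the $\ell_1$ distance, and let $\gamma_i(x)$ be a shortest open path from $x^*$ to $(x+e_i)^*$. Ties are broken lexicographically, so that both choices commute with translations. The next bounds come from \cite{CCGKS,GrM,AP}. They are collected in this form in \cite[Section~2]{GaM}.

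\begin{lemma}\label{lem.geometry}
Each of the following variables is at least $r$ with probability at most $Ce^{-r/C}$: the diameter of the cluster of $x$ multiplied by $\Ind{x\notin\cltf}$, the distance $|x^*-x|$, and the length of $\gamma_i(x)$.
\end{lemma}

Let $\rho(x)$ be the smallest $r\ge1$ such that the closed ball of radius $r$ around $x$ contains $\gamma_1(x),\dots,\gamma_d(x)$ and, if $x\notin\cltf$, the cluster of $x$. Lemmas~\ref{lem.geometry} and~\ref{lem.rules}(iv) give
\begin{equation}\label{eq.rho}
\rho(x)\lesssim1,\qquad\Ind{\rho(x)\ge r}\lesssim(1+r)^{-d-2}.
\end{equation}

\subsection{The corrector}
The following is Dario's theorem, which builds on \cite{AD}. The logarithm is needed only when $d=2$.

\begin{lemma}[{\cite[Theorem~1 and Section~2.1]{dario}}]\label{lem.corrector}
Almost surely there is a function $\chi:\cltf\to\R^d$, defined up to an additive constant and with stationary increments, such that $\phi(x):=x+\chi(x)$ satisfies $\mathcal{L}\phi=0$ on $\cltf$. For all $x,z\in\Zd$,
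\[
\E_\p\bigg[\exp\bigg(\Big(\frac{|\chi(x)-\chi(z)|\Ind{x,z\in\cltf}}{C\log^{1/2}(2+|x-z|)}\Big)^s\bigg)\bigg]\le2.
\]
\end{lemma}

We normalize $\chi(0^*)=0$. On each finite cluster we let $\phi$ be constant, equal to the barycenter of that cluster, and we set $\chi(x):=\phi(x)-x$. Then $\mathcal{L}\phi=0$ on all of $\Zd$. The gradient $\nabla\phi(x,z):=\omega_{xz}(\phi(z)-\phi(x))$, defined for $x\sim z$, is stationary and vanishes off $\cltf$. Since
\[
|\chi(x)|\le\rho(x)+\sum_{z\in\Zd}|\chi(x)-\chi(z)|\Ind{x,z\in\cltf}\Ind{\rho(0)\ge|z|},
\]
Lemma~\ref{lem.corrector} and \eqref{eq.rho} yield
\begin{equation}\label{eq.chi}
\chi(x)\lesssim\log(2+|x|),\qquad\nabla\phi(x,z)\lesssim1.
\end{equation}
If $n\le T$ and $|x|>8dT$, the Poisson bound gives $\PP(S_n=x)\le e^{4dT-|x|}\le e^{-|x|/2}$. Hence, by Lemma~\ref{lem.rules}(ii) and (iv),
\begin{equation}\label{eq.chiS}
\forall n\le T,\qquad|\chi(S_n)|\le\max_{|x|\le8dT}|\chi(x)|+\sum_{|x|>8dT}|\chi(x)|\Ind{S_n=x}\lesssim1.
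\end{equation}

\subsection{Reversibility}
The environment seen from the walk is stationary and reversible \cite{DFGW}. We need this in the following form.

\begin{lemma}\label{lem.reverse}
Let $\Phi$ be a stationary function of $\omega$ and of a path indexed by $[0,t]$. The law of $\Phi(\omega,(S_u)_{u\le t})$ under $\PP$ is unchanged if the path is replaced by its right-continuous time reversal, or by $(S_{a+u})_{u\le t}$ with $a\ge0$.
\end{lemma}

\begin{proof}
It suffices to compare expectations for $\Phi\ge0$. Let $\check\Phi$ be $\Phi$ evaluated on the reversed path. The jump rates are symmetric, so
\[
\Ind{0\in\cltf}E_0^\omega[\check\Phi;S_t=z]=\Ind{z\in\cltf}E_z^\omega[\Phi;S_t=0].
\]
Average over $\omega$, translate the right-hand side by $-z$, and sum over $z$. This gives $\EE[\check\Phi]=\EE[\Phi]$. The second claim follows by reversing $[0,a+t]$ and then $[0,t]$.
\end{proof}

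\section{Quadratic variation of the corrected walk}\label{sec.bracket}

Define the corrected walk and two stationary fields of symmetric matrices by
\[
M_t:=\phi(S_t),\quad\Gamma(x):=\sum_{z\sim x}\nabla\phi(x,z)\nabla\phi(x,z)^\top,\quad f(x):=\Gamma(x)-\bar\sigma^2\Ind{x\in\cltf}\Id.
\]
Both fields vanish off $\cltf$, and both are $\lesssim1$ by \eqref{eq.chi}. The goal of this section is the following estimate.

\begin{proposition}\label{prop.bracket}
For every integer $1\le n\le T$, we have $\int_0^nf(S_u)\,\d u\lesssim\sqrt n$.
\end{proposition}

\subsection{Flows along the walk}
A \emph{flow} is a stationary function $F(x,z)$ of pairs of neighbors which is antisymmetric and vanishes on closed edges. It may take vector or matrix values. Its divergence is $\dv F(x):=\sum_{z\sim x}F(x,z)$.

\begin{lemma}\label{lem.flow}
Let $F$ be a flow with $F(x,z)\lesssim\lambda$, and set
\[
J_t:=\sum_{u\le t:\,S_u\ne S_{u-}}F(S_{u-},S_u),\qquad A_t:=\int_0^t\dv F(S_u)\,\d u.
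\]
Then $J-A$ is a martingale in the filtration generated by $\omega$ and the walk, and its increments over unit intervals are $\lesssim\lambda$. Moreover, $A_n\lesssim\lambda\sqrt n$ for every integer $n\ge1$.
\end{lemma}

\begin{proof}
The number $\nu$ of jumps during $[0,1]$ has an exponential tail, so
\[
\sum_{u\le1:\,S_u\ne S_{u-}}|F(S_{u-},S_u)|+|A_1|\le(\nu+1)\sum_{x\in\Zd}\sum_{z\sim x}|F(x,z)|\Ind{\nu\ge|x|}\lesssim\lambda.
\]
By Lemma~\ref{lem.reverse}, the same bound holds on every unit interval. Since $A$ is the compensator of $J$, the process $J-A$ is a martingale, and Lemma~\ref{lem.rules}(iii) gives $J_n-A_n\lesssim\lambda\sqrt n$. Reversing time on $[0,n]$ changes the sign of $J_n$ and preserves $A_n$. Thus $-J_n-A_n\lesssim\lambda\sqrt n$ as well, and we add the two bounds.
\end{proof}

The flow $\nabla\phi$ has divergence $\mathcal{L}\phi=0$. Hence $M$ is a martingale with $M_0=0$, and
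\begin{equation}\label{eq.M}
M_b-M_a\lesssim\sqrt{b-a}\qquad\text{for all integers }0\le a\le b.
\end{equation}
Its predictable bracket is $\int_0^t\Gamma(S_u)\,\d u$, so $\EE[M_nM_n^\top]=n\,\E_0[\Gamma(0)]$. The sequence $M_n/\sqrt n$ is bounded in $L^4$, by \eqref{eq.burkholder} and Lemma~\ref{lem.reverse}. It converges in law to $\mathcal{N}(0,\bar\sigma^2\Id)$, by \eqref{eq.QIP} and by \eqref{eq.chiS} with $T=n$. Therefore $\E_0[\Gamma(0)]=\bar\sigma^2\Id$, that is,
\begin{equation}\label{eq.centered}
\E_\p[f(x)]=0.
\end{equation}

\subsection{Averages in space}

\begin{lemma}\label{lem.space}
Let $R\le T$ be a power of $2$. Then
\[
f_R(x):=R^{-d}\sum_{z\in\{0,\dots,R-1\}^d}f(x+z)\lesssim R^{-1}.
\]
\end{lemma}

\begin{proof}
For a lattice cube $Q$ with $r^d$ points, $r\le T$, set $X_Q:=\sum_{x\in Q}f(x)$. Let $Y_Q$ be the conditional expectation of $X_Q$ given the edges with both ends in $Q$.

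\textit{Step~1: locality.} We claim that
\begin{equation}\label{eq.local}
X_Q-Y_Q\lesssim r^{d-1}.
\end{equation}
By stationarity we may assume $0\in Q$. Let $\omega'$ agree with $\omega$ on the edges with both ends in $Q$ and be an independent copy elsewhere. Objects built from $\omega'$ carry a prime. Since $X_Q-Y_Q=\E[X_Q-X_Q'\mid\omega]$, it suffices to bound $X_Q-X_Q'$. Let $\partial Q$ be the set of points of $Q$ with a neighbor outside $Q$. It has at most $2dr^{d-1}$ elements.

We first compare the clusters. A point of $Q\cap(\cltf\setminus\cltf')$ is joined to some $z\in\partial Q$ by an open path inside $Q$, so it belongs to the finite $\omega'$-cluster of $z$. The same holds with $\omega$ and $\omega'$ exchanged. By \eqref{eq.rho},
\[
\big|\#(Q\cap\cltf)-\#(Q\cap\cltf')\big|\le\sum_{z\in\partial Q}\big((3\rho(z))^d+(3\rho'(z))^d\big)\lesssim r^{d-1}.
\]

We next compare the energies. Fix a unit vector $\xi$, and set $v:=\xi\cdot(\phi-\phi')$ and $w:=\xi\cdot(\phi+\phi')$. In $\sum_{x\in Q}\xi\cdot(\Gamma(x)-\Gamma'(x))\xi$, the edges leaving $Q$ contribute $\lesssim r^{d-1}$ by \eqref{eq.chi}. By summation by parts, the other edges contribute
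\[
\sum_{x\in Q}\sum_{\substack{z\in Q\\z\sim x}}\omega_{xz}(v(z)-v(x))(w(z)-w(x))=-2\sum_{x\in Q}v(x)\sum_{\substack{z\in Q\\z\sim x}}\omega_{xz}(w(z)-w(x)).
\]
For $x\notin\partial Q$ the last sum over $z$ vanishes, because $\phi$ and $\phi'$ are harmonic at $x$ for the same conductances. For $x\in\partial Q$, both that sum and $v(x)=\xi\cdot(\chi(x)-\chi'(x))$ are $\lesssim1$ by \eqref{eq.chi}. The total is therefore $\lesssim r^{d-1}$. Polarization in $\xi$ completes the proof of \eqref{eq.local}.

\textit{Step~2: independence.} Now let $Q$ have side $R$. For $r=1,2,4,\dots,R$, partition $Q$ into cubes $P$ of side $r$ and set $U_r:=\sum_PY_P$. A single point contains no edge, so $U_1=0$ by \eqref{eq.centered}. For $r\ge2$, the difference $U_r-U_{r/2}$ is the sum of the $(R/r)^d$ variables
\[
Y_P-\sum_{j=1}^{2^d}Y_{P_j}=(Y_P-X_P)-\sum_{j=1}^{2^d}(Y_{P_j}-X_{P_j}),
\]
where the cubes $P_j$ of side $r/2$ partition $P$. The left-hand side shows that these variables are independent and centered. The right-hand side shows that they are $\lesssim r^{d-1}$. Since $d\ge2$, Lemma~\ref{lem.rules}(iii) gives
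\[
U_r-U_{r/2}\lesssim(R/r)^{d/2}r^{d-1}\le R^{d-1}.
\]
There are at most $\log_2T$ such scales, so $Y_Q=U_R\lesssim R^{d-1}$. By \eqref{eq.local}, $X_Q\lesssim R^{d-1}$.
\end{proof}

\subsection{Averages in time}

\begin{proof}[Proof of Proposition~\ref{prop.bracket}]
Let $h$ be a stationary field on $\Zd$ with $h(x)\lesssim\lambda$. We move it onto the cluster and integrate it along the walk, by setting
\[
h^*(z):=\sum_{x:\,x^*=z}h(x),\qquad I(h):=\int_0^nh^*(S_u)\,\d u.
\]
The quantity to be estimated is $I(f)$, because $f^*=f$. By \eqref{eq.rho},
\begin{equation}\label{eq.dominate}
\sum_{x\in\Zd}|h(x)|\Ind{\rho(x)\ge|x-z|}\lesssim\lambda.
\end{equation}
This sum dominates $|h^*(z)|$, so Lemma~\ref{lem.reverse} and Minkowski's inequality give
\begin{equation}\label{eq.crude}
I(h)\lesssim\lambda n.
\end{equation}

Gradients satisfy a better bound. Let $F(z,z')$ be the sum of $h(x)$ over the points $x$ such that $\gamma_i(x)$ steps from $z$ to $z'$, minus the same sum for steps from $z'$ to $z$. This is a flow, and $|F(z,z')|$ is also dominated by the sum in \eqref{eq.dominate}. Each path contributes to the divergence only at its two ends, so
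\[
\dv F(z)=\sum_{x\in\Zd}h(x)\big(\Ind{x^*=z}-\Ind{(x+e_i)^*=z}\big)=\big(h-h(\cdot-e_i)\big)^*(z).
\]
Lemma~\ref{lem.flow} gives $I(h-h(\cdot-e_i))\lesssim\lambda\sqrt n$. We apply this to translates of $h$ and sum along a lattice path to obtain
\begin{equation}\label{eq.gradient}
\forall v\in\Zd,\qquad I\big(h-h(\cdot+v)\big)\lesssim\lambda|v|\sqrt n.
\end{equation}

Let $R$ be the power of $2$ in $(n/2,n]$. Since $f_1=f$, and $f_{2r}$ is the mean of $f_r(\cdot+v)$ over $v\in\{0,r\}^d$, we have
\[
f=f_R+\sum_{r=1,2,4,\dots,R/2}2^{-d}\sum_{v\in\{0,r\}^d}\big(f_r-f_r(\cdot+v)\big).
\]
Lemma~\ref{lem.space} and \eqref{eq.crude} give $I(f_R)\lesssim n/R\le2$. By Lemma~\ref{lem.space} and \eqref{eq.gradient}, each of the at most $\log_2T$ scales $r$ contributes $\lesssim r^{-1}\cdot r\sqrt n$ to $I(f)$. Hence $I(f)\lesssim\sqrt n$.
\end{proof}

\section{Coupling of the processes}\label{sec.coupling}

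We deduce Theorem~\ref{thm.main} from its averaged version.

\begin{proposition}\label{prop.annealed}
One can construct a pair $(\omega,S)$ of law $\PP$, together with a Brownian motion $\B$ of covariance $\bar\sigma^2\Id$ started at $0$ and independent of $\omega$, such that for every $T\ge3$
\[
Z(T):=\sup_{t\in[0,T]}|S_t-\B_t|\lesssim T^{1/4}.
\]
\end{proposition}

None of the constructions below depends on $T$.

\subsection{Embedding in a continuous martingale}
Let $\omega$ have law $\P_0$, and let $W$ be an independent standard Brownian motion in $\R^d$. Let $(\F_t)$ be the usual augmentation of $\sigma(\omega,W_u:u\le t)$. Choose a measurable map $\Psi$ such that, for fixed $\omega$ and $x$, the path $\Psi(\omega,x,W_1)$ is a VSRW on $[0,1]$ started at $x$. Such a map exists because every probability kernel into a Borel space can be realized as a measurable function of its parameter and a uniform variable \cite[Lemma~3.22]{kallenberg}. Set $S_0:=0$ and
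\[
(S_{n+u})_{u\in[0,1]}:=\Psi(\omega,S_n,W_{n+1}-W_n),\qquad n=0,1,2,\dots
\]
Then $(\omega,S)$ has law $\PP$, and we keep the notation $\EE$ on this space. The path up to time $n$ is $\F_n$-measurable, and given $\F_n$ its continuation has law $P_{S_n}^\omega$. So $(M_n)$ is an $(\F_n)$-martingale, and
\[
N_t:=\bar\sigma^{-1}\EE[M_n\mid\F_t]\qquad(t\le n)
\]
defines a martingale with $\bar\sigma N_n=M_n$ at integer times. By It\^o's representation theorem, we may take $N$ continuous.

Let $V_{a,t}:=\langle N\rangle_t-\langle N\rangle_a$ be the increment of its bracket. This matrix is positive semidefinite, and it is continuous and nondecreasing in $t$. By \eqref{eq.burkholder} and \eqref{eq.M}, we have $V_{n,n+1}\lesssim1$. Given $\F_n$, both $\bar\sigma^2V_{n,n+1}$ and $\int_n^{n+1}\Gamma(S_u)\,\d u$ have mean equal to the conditional covariance of $M_{n+1}-M_n$. The variables $\bar\sigma^2V_{n,n+1}-\int_n^{n+1}\Gamma(S_u)\,\d u$ are therefore martingale differences, and they are $\lesssim1$. Combining Lemma~\ref{lem.rules}(iii) with Proposition~\ref{prop.bracket} and Lemma~\ref{lem.reverse}, we get
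\begin{equation}\label{eq.V}
V_{a,b}-(b-a)\Id\lesssim\sqrt{b-a}\qquad\text{for all integers }0\le a<b\le T.
\end{equation}

\subsection{Coupling of one increment}

\begin{lemma}\label{lem.gauss}
For all integers $0\le a<b$, there is an $\F_b$-measurable vector $G_{a,b}$ of law $\mathcal{N}(0,(b-a)\Id)$, independent of $\F_a$, such that
\[
D_{a,b}:=N_b-N_a-G_{a,b}\lesssim1\qquad\text{whenever }b\le T.
\]
\end{lemma}

\begin{proof}
\textit{Step~1: construction.} We use induction on $\ell:=b-a$. If $\ell=1$, take $G_{a,b}:=W_b-W_a$. If $\ell\ge2$, set $\ell':=\lfloor\ell/2\rfloor\ge\ell/3$ and $m:=b-\ell'$, and define
\[
\tau:=m\wedge\inf\{t\ge a:|V_{a,t}|\ge\ell\},\qquad H:=\Big(\frac{\ell\,\Id-V_{a,\tau}}{\ell'}\Big)^{1/2}.
\]
By continuity $|V_{a,\tau}|\le\ell$, so the positive semidefinite square root $H$ exists. Set
\[
G_{a,b}:=N_\tau-N_a+HG_{m,b}.
\]
The vector $G_{m,b}$ has law $\mathcal{N}(0,\ell'\Id)$ and is independent of $\F_m$, while $N_\tau-N_a$ and $H$ are $\F_m$-measurable. Hence, for $\xi\in\R^d$,
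\[
\EE\big[e^{\mathrm{i}\xi\cdot G_{a,b}}\mid\F_m\big]=e^{-\ell|\xi|^2/2}\exp\Big(\mathrm{i}\xi\cdot(N_\tau-N_a)+\tfrac12\xi\cdot V_{a,\tau}\xi\Big).
\]
By It\^o's formula, the last factor is the terminal value of a bounded martingale that equals $1$ at time $a$. Thus $\EE[e^{\mathrm{i}\xi\cdot G_{a,b}}\mid\F_a]=e^{-\ell|\xi|^2/2}$, which gives both the law of $G_{a,b}$ and its independence of $\F_a$.

\textit{Step~2: the error.} Let $\Delta:=|V_{a,m}-(m-a)\Id|$. We claim that
\begin{equation}\label{eq.step}
|D_{a,b}-D_{m,b}|\le\frac{\Delta}{\ell'}\big(|N_m-N_a|+|G_{a,b}|+|G_{m,b}|\big).
\end{equation}
Since $D_{a,b}-D_{m,b}=N_m-N_a-G_{a,b}+G_{m,b}$, this is clear when $\Delta\ge\ell'$. When $\Delta<\ell'$, we have $|V_{a,m}|<\ell$, so $\tau=m$ and $D_{a,b}-D_{m,b}=(\Id-H)G_{m,b}$. In this case $|\Id-H|\le|\Id-H^2|=\Delta/\ell'$, which proves \eqref{eq.step}.

By \eqref{eq.V}, \eqref{eq.M} and the Gaussian laws from Step~1, the variable $\Delta$ and the three norms in parentheses are all $\lesssim\sqrt\ell$. So $D_{a,b}-D_{m,b}\lesssim1$, uniformly in $a<b\le T$. After at most $\log_2T$ halvings we reach $D_{b-1,b}$, which is $\lesssim1$ by \eqref{eq.M}. Summing these terms gives $D_{a,b}\lesssim1$.
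\end{proof}

\subsection{Coupling of the paths}

\begin{proof}[Proof of Proposition~\ref{prop.annealed}]
By Lemma~\ref{lem.gauss}, the vectors $G_{j^2,(j+1)^2}$, $j\ge0$, and the configuration $\omega$ are mutually independent. Set
\[
\B_{k^2}:=\bar\sigma\sum_{j<k}G_{j^2,(j+1)^2},\qquad k=0,1,2,\dots,
\]
and interpolate between consecutive squares with fresh independent Brownian bridges of diffusivity $\bar\sigma^2$. Then $\B$ is a Brownian motion of covariance $\bar\sigma^2\Id$, independent of $\omega$.

For an integer $n\le T$, let $k:=\lfloor\sqrt n\rfloor$, so that $n-k^2\le2\sqrt T$. We have
\[
S_n-\B_n=\bar\sigma\sum_{j<k}D_{j^2,(j+1)^2}+(M_n-M_{k^2})-(\B_n-\B_{k^2})-\chi(S_n).
\]
Each $D_{j^2,(j+1)^2}$ is $\F_{(j+1)^2}$-measurable and is centered given $\F_{j^2}$. By Lemmas~\ref{lem.gauss} and~\ref{lem.rules}(iii), the first term is $\lesssim\sqrt k\le T^{1/4}$. The next two terms are $\lesssim T^{1/4}$ by \eqref{eq.M} and Gaussian moments, and the last is $\lesssim1$ by \eqref{eq.chiS}. The oscillations of $S$ and of $\B$ on $[n,n+1]$ have exponential tails, so they are $\lesssim1$ too. Lemma~\ref{lem.rules}(ii) lets us take the maximum over $n\le T$.
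\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By translation invariance and the countability of $\Zd$, it suffices to treat $y=0$. We set $\X(0):=0$ when $0\notin\cltf$. Let $\P^\omega$ be the conditional law of $(S,\B)$ given $\omega$ in Proposition~\ref{prop.annealed}. For $\P_0$-almost every $\omega$, its first marginal is $P_0^\omega$, and its second is Brownian because $\B$ is independent of $\omega$.

Let $C_0\ge1$ be such that $\|Z(T)\|_q\le(q\log T)^{C_0}T^{1/4}$ for all $q\ge2$ and $T\ge3$, and define
\[
\X_0:=\sum_{k\ge2}k^{-C_0-2}e^{-k/4}\,\E^\omega[Z(e^k)].
\]
By Jensen's inequality, $\|\X_0\|_q\le q^{C_0}$ for all $q\ge2$. Markov's inequality gives $\P_0(\X_0\ge eq^{C_0})\le e^{-q}$, so $\X_0$ has a tail of the form \eqref{eq.tail} with $s=1/C_0$. For $T\ge3$, the integer $k:=\lceil\log T\rceil$ lies in $[2,2\log T]$, and
\[
\E^\omega[Z(T)]\le\E^\omega[Z(e^k)]\le\X_0\,(2\log T)^{C_0+2}(eT)^{1/4}.
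\]
This is \eqref{eq.main}, with $\X(0):=2^{C_0+3}\X_0$ on $\{0\in\cltf\}$.
\end{proof}

\end{document}
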